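\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{An elementary proof of the product formula for self-mapping degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D(M)$ denote the set of degrees of self-maps of a closed oriented manifold $M$. Neofytidis proved that $D(M\times N)=D(M)\cdot D(N)$ if $M$ is not dominated by a product and every map $N\to M$ annihilates the top rational cohomology of $M$. His argument rests on Thom's theorem that rational homology is generated by closed manifolds. We prove the formula from first principles. The required manifolds come from repeating a single operation: gluing copies of a manifold in pairs along disjoint parts of the boundary. The proof needs neither the homotopy theory behind Thom's theorem nor the permutahedra and commuting involutions of Gaifullin's combinatorial alternative.
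\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented connected topological manifold of dimension $m$, with fundamental class $[M]$ and dual generator $\omega_M\in H^m(M;\Q)$. The degrees of the continuous self-maps of $M$ form a set of integers
\[
D(M):=\{\deg(f) \ | \ f\colon M\longrightarrow M\}.
\]
If $N$ is a second such manifold, then products of self-maps show that
\begin{align}\label{easy}
D(M)\cdot D(N):=\{\kappa\lambda \ | \ \kappa\in D(M),\ \lambda\in D(N)\}\subseteq D(M\times N).
\end{align}
This inclusion can be strict. When $m$ is odd, exchanging the factors of $M\times M$ has degree $-1$, even if $-1\notin D(M)$. The purpose of this paper is to give a simpler proof of the following criterion for equality.

\begin{thm}[Neofytidis {\cite[Theorem 1.4]{Ne}}]\label{t:main}
Let $M$ and $N$ be closed oriented connected manifolds, with $\dim M=m$ and $\dim N=n$. Assume that
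\begin{itemize}
\item[(i)] every map $P\times Q\longrightarrow M$ has degree zero, whenever $P$ and $Q$ are closed oriented connected manifolds of positive dimensions adding up to $m$;
\item[(ii)] $h^*\omega_M=0$ in $H^m(N;\Q)$ for every map $h\colon N\longrightarrow M$.
\end{itemize}
Then $D(M\times N)=D(M)\cdot D(N)$.
\end{thm}

\begin{cor}[{\cite[Corollary 1.5]{Ne}}]\label{c:main}
Under these assumptions, each of the following properties holds for $M\times N$ exactly when it holds for both $M$ and $N$:
\begin{itemize}
\item[(a)] no self-map has degree $-1$ (strong chirality);
\item[(b)] no self-map has non-zero degree divisible by a given prime $p$;
\item[(c)] every self-map has degree $-1$, $0$ or $1$ (inflexibility).
\end{itemize}
\end{cor}

There is one difficulty in Theorem \ref{t:main}. Assumption (i) concerns products of \emph{manifolds}, whereas the K\"unneth formula produces products of \emph{homology classes}. In~\cite{Ne}, as in the earlier work of Kotschick, L\"oh and Neofytidis~\cite[Lemma 3.1]{KLN}, this gap is closed by quoting Thom's realization theorem~\cite{Thom}. Thom's proof uses Thom complexes and Serre's finiteness results for homotopy groups~\cite{Serre}. The most elementary substitute that we know in the literature is Gaifullin's construction of manifolds tiled by permutahedra~\cite{Ga1,Ga2}.

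It is this step that we simplify. We show that a multiple of any homology class comes from a complex with a finite symmetry group, in which every simplex of positive codimension is fixed by an orientation-reversing involution. Given a manifold whose boundary maps to the $k$-skeleton, we take all its translates under the group. The pieces of boundary over the middle of each $k$-simplex then match in pairs. Once they are glued, the remaining boundary can be pushed into the $(k-1)$-skeleton, and repeating this makes it disappear.

The whole proof thus uses only basic singular (co-)homology, Sard's theorem for real-valued functions, collars and the rounding of corners. The closing degree computation is that of~\cite{Ne,KLN}, slightly rearranged, and we claim no novelty for it. Section \ref{s:examples} compares the gluing argument with earlier constructions and lists the ideas taken from them.

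\section{Proofs}

\subsection{Realization of homology classes by gluing}

We begin by proving the following statement, which is due to Thom~\cite{Thom}. Manifolds in this subsection need not be connected.

\begin{thm}\label{t:real}
Let $X$ be a topological space and $z\in H_q(X;\Z)$. Then a positive multiple of $z$ equals $u_*[P]$ for some closed oriented smooth $q$-manifold $P$ and some map $u\colon P\longrightarrow X$.
\end{thm}

Points realize $H_0$, so let $q\geq1$. We first treat classes with enough symmetry.

\begin{lem}\label{l:glue}
Let a finite group $G$ act simplicially on a finite $q$-dimensional $\Delta$-complex $Z$, and let $\chi\colon G\longrightarrow\{\pm1\}$ be a homomorphism. Suppose that each simplex $\tau$ of dimension less than $q$ is fixed pointwise by an involution $r_\tau\in G$ with $\chi(r_\tau)=-1$. If $\zeta\in H_q(Z;\Z)$ satisfies $g_*\zeta=\chi(g)\zeta$ for all $g\in G$, then $|G|^q\zeta$ is the image of the fundamental class of a closed oriented smooth manifold.
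\end{lem}

\begin{proof}
Write $Z^k$ for the $k$-skeleton, with $Z^{-1}=\emptyset$. Since $H_q(Z^{q-1})=0$, we may regard $H_q(Z)$ as a subgroup of $H_q(Z,Z^{q-1})$. We compute all classes in the latter group. There, $\zeta$ is represented by a disjoint union of oriented discs whose boundaries map to $Z^{q-1}$. It therefore suffices to prove the following claim and apply it for $k=q-1,\dots,0$.

\medskip
{\em If a multiple $c\,\zeta$ is represented by a compact oriented smooth $q$-manifold $W$ and a continuous map $\varphi\colon(W,\partial W)\longrightarrow(Z,Z^k)$, where $0\leq k<q$, then $|G|c\,\zeta$ has such a representative with $Z^{k-1}$ in place of $Z^k$.}
\medskip

The preimages in $\partial W$ of the open $k$-simplices $\tau$ are pairwise disjoint open sets $U_\tau\subseteq\partial W$. The preimage in $\partial W$ of the barycenter of $\tau$ is a compact subset of $U_\tau$. Choose a neighborhood $B_\tau\subseteq U_\tau$ of it which is a compact smooth codimension-zero submanifold of $\partial W$, for instance a regular superlevel set of a bump function. Put
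\[
W':=(G\times W)/\!\sim,\qquad\text{where }(g,x)\sim(gr_\tau,x)\text{ for }x\in B_\tau,
\]
and orient the copy $\{g\}\times W$ by $\chi(g)$ times the orientation of $W$.

The $B_\tau$ are disjoint and the $r_\tau$ are involutions, so each point is glued to at most one other point. Since $\chi(r_\tau)=-1$, each gluing joins two oppositely oriented copies of $W$ by the identity of $B_\tau$. Hence $W'$ is a compact oriented manifold, which is smooth after rounding the corners along the $\partial B_\tau$.

As $r_\tau$ fixes $\varphi(B_\tau)$ pointwise, the formula $\varphi'(g,x):=g\varphi(x)$ defines a map $\varphi'\colon W'\longrightarrow Z$. It sends the boundary of every copy of $W$ to $Z^{q-1}$, so its class is the sum of the classes of the copies:
\[
\varphi'_*[W',\partial W']=\sum_{g\in G}\chi(g)\,g_*(c\,\zeta)=|G|c\,\zeta.
\]
The interiors of the $B_\tau$ are no longer part of the boundary, and $G$ permutes the barycenters of the $k$-simplices. Thus $\varphi'(\partial W')$ lies in the complement of these barycenters in $Z^k$. This complement deformation retracts radially onto $Z^{k-1}$; for $k=0$ it is empty. Extend the resulting homotopy of $\varphi'|_{\partial W'}$ to $W'$ using a collar. The boundary stays in $Z^{q-1}$ throughout, so the class does not change. This proves the claim.
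\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
We may assume $z\neq0$. Let $\Delta$ be the standard simplex with vertices $e_0,\dots,e_q$, and let $\Delta_i$ be the face opposite $e_i$. Take a singular cycle representing $z$ and subdivide it barycentrically, which preserves its class~\cite[proof of Proposition 2.21]{Ha}. This replaces each singular simplex $\sigma$ by $\sum_\pi\operatorname{sgn}(\pi)\,\sigma\circ\beta_\pi$. Here $\pi$ runs over the permutations of $\{0,\dots,q\}$, and the affine map $\beta_\pi$ sends $e_j$ to the barycenter of $e_{\pi(j)},\dots,e_{\pi(q)}$. Allowing repetitions, write the subdivided cycle as a finite sum
\[
\sum_{a\in A}\varepsilon(a)\,\sigma_a,\qquad \sigma_a\colon\Delta\longrightarrow X,\quad\varepsilon(a)=\pm1.
\]

In this cycle the $i$-th faces cancel for each $i$ separately. For $i\geq1$, this is because exchanging $\pi(i-1)$ and $\pi(i)$ reverses the sign and moves only the $i$-th vertex of $\beta_\pi$. For $i=0$ it then follows from the vanishing of the total boundary. Pairing the terms that cancel gives involutions $r_0,\dots,r_q$ of $A$ with
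\begin{align}\label{pairing}
\varepsilon(r_ia)=-\varepsilon(a)\qquad\text{and}\qquad\sigma_{r_ia}|_{\Delta_i}=\sigma_a|_{\Delta_i}\qquad\text{for all }a\in A.
\end{align}
They generate a finite group $G$ of permutations of $A$. Each $g\in G$ preserves all signs or reverses all signs, so $\varepsilon(ga)=\chi(g)\varepsilon(a)$ defines a homomorphism $\chi\colon G\longrightarrow\{\pm1\}$ with $\chi(r_i)=-1$.

Form the $\Delta$-complex
\[
Z:=(G\times\Delta)/\!\sim,\qquad\text{where }(g,x)\sim(gr_i,x)\text{ for }x\in\Delta_i,
\]
on which $G$ acts by left multiplication. A simplex of dimension less than $q$ lies in some $\{g\}\times\Delta_i$, so it is fixed pointwise by the involution $gr_ig^{-1}$, on which $\chi$ is $-1$. The chain $\zeta:=\sum_g\chi(g)\,(\{g\}\times\Delta)$ is a cycle, since the $i$-th faces of the terms $g$ and $gr_i$ cancel, and it satisfies $g_*\zeta=\chi(g)\zeta$. By Lemma \ref{l:glue}, there are a closed oriented smooth manifold $W$ and a map $\varphi\colon W\longrightarrow Z$ with $\varphi_*[W]=|G|^q\zeta$.

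For each $a\in A$, the formula $\psi_a(g,x):=\sigma_{g^{-1}a}(x)$ defines a map $\psi_a\colon Z\longrightarrow X$, by (\ref{pairing}). Moreover,
\[
\sum_{a\in A}\varepsilon(a)\,(\psi_a)_*\zeta=\sum_{g\in G}\Big[\sum_{a\in A}\varepsilon(g^{-1}a)\,\sigma_{g^{-1}a}\Big]=|G|\,z.
\]
So $|G|^{q+1}z$ is realized by $P:=A\times W$, with the copy $\{a\}\times W$ oriented by $\varepsilon(a)$ and mapped to $X$ by $\psi_a\circ\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $f=(f_1,f_2)$ be a self-map of $M\times N$. Set
\[
\kappa:=\deg f_1(\cdot,y)\in D(M)\qquad\text{and}\qquad\lambda:=\deg f_2(x,\cdot)\in D(N).
\]
By connectedness, these numbers do not depend on $x\in M$ or $y\in N$. In view of (\ref{easy}), we only have to prove that $\deg(f)=\kappa\lambda$.

By Theorem \ref{t:real} and the K\"unneth formula, $H_m(M\times N;\Q)$ is spanned by classes $(u\times v)_*[P\times Q]$, where $u\colon P\longrightarrow M$ and $v\colon Q\longrightarrow N$ are maps from closed oriented connected manifolds and $\dim P+\dim Q=m$. Let $p_M\colon M\times N\longrightarrow M$ be the projection. For all such $u$ and $v$,
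\[
\deg\big(f_1\circ(u\times v)\big)=\kappa\cdot\deg\big(p_M\circ(u\times v)\big).
\]
Indeed, if $Q$ is a point, both sides equal $\kappa\deg(u)$. Otherwise both sides vanish: by (i) if $\dim P>0$, and by (ii) if $P$ is a point, since both maps then factor through $N$. It follows that $f_1^*\omega_M=\kappa\,(\omega_M\times1)$.

Multiplication by $\omega_M\times1$ annihilates all K\"unneth components of $f_2^*\omega_N$ except the one in $H^0(M)\otimes H^n(N)$, which is $\lambda\,(1\times\omega_N)$. Therefore
\[
f^*(\omega_M\times\omega_N)=\kappa\,(\omega_M\times1)\cup f_2^*\omega_N=\kappa\lambda\,(\omega_M\times\omega_N),
\]
and $\deg(f)=\kappa\lambda$. \qed

\subsection{Proof of Corollary \ref{c:main}}

Each property passes from $M\times N$ to its factors, because $D(M\times N)$ contains $D(M)$ and $D(N)$. Conversely, by Theorem \ref{t:main} every element of $D(M\times N)$ is a product $\kappa\lambda$ with $\kappa\in D(M)$ and $\lambda\in D(N)$. If $\kappa\lambda$ equals $-1$, is a non-zero multiple of $p$, or has absolute value greater than one, then the same is true of $\kappa$ or of $\lambda$. \qed

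\section{Examples}\label{s:examples}

\subsection{Cycles, reflections and gluing}

The last gluing step in Lemma \ref{l:glue}, the one with $k=0$, can already be seen on a suspension.

\begin{ex}
Let $L$ be a closed oriented connected smooth manifold with an orientation-reversing involution $r$. Let $Z$ be the suspension of $L$, and let $\varphi\colon W=L\times[0,1]\longrightarrow Z$ be the quotient map. The double of $W$ is $L\times S^1$. Mapping both halves by $\varphi$ gives the zero class. However, the suspension of $r$ fixes the two cone points, so we may compose $\varphi$ with it on the second half. The two contributions then add up, and $L\times S^1$ realizes twice the fundamental class of $Z$.
\end{ex}

Several ingredients of our argument are taken from earlier work. The plan of realizing a cycle by successively lowering the dimension of its singularities is Sullivan's~\cite{Su}; in his approach each step meets an obstruction with coefficients in a bordism group. The quotients defining $Z$ and $W'$ are instances of the reflection construction of Vinberg~\cite{Vi} and Davis~\cite{Da}. The sum $\sum_g\chi(g)g$ is the usual averaging operator of a character.

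The closest work is that of Gaifullin~\cite{Ga1,Ga2}. From it we take the ideas of subdividing barycentrically, pairing simplices of opposite sign by involutions, and gluing many copies. Gaifullin replaces each simplex by a permutahedron, which is collapsed onto the simplex, and glues along all $2^{q+1}-2$ types of facets at once. These facets intersect, so the gluings have to commute. He arranges this by indexing the copies by tuples of involutions, one for each proper face of the simplex, which conjugate one another when a facet is crossed. The result is recognized as a smooth manifold through a covering map onto Tomei's isospectral manifold.

The point which we have not found in the literature is to let one finite group act on the cycle, and then to treat one skeleton at a time. The gluing regions are then disjoint. The involutions $r_\tau$ can be chosen independently, with no relation between them to arrange or check, and no tiling or group action on $W$ has to be carried to the next step. Gaifullin's construction does give more: his manifolds are finite covers of a single aspherical manifold in each dimension. Theorem \ref{t:main} does not need this.

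\subsection{An application}

We close with a typical case of the formula; further ones can be found in~\cite[Section 3]{Ne}.

\begin{ex}
Let $M$ be a closed oriented connected hyperbolic manifold of dimension $m\geq2$, and let $N$ be any closed oriented connected manifold of smaller dimension. Assumption (i) holds for $M$ by a theorem of Kotschick and L\"oh~\cite{KL}, and (ii) holds since $H^m(N;\Q)=0$. The simplicial volume of $M$ is positive, so $\{0,1\}\subseteq D(M)\subseteq\{-1,0,1\}$; see~\cite{Gr}. Hence $D(M\times N)$ equals $D(N)\cup(-D(N))$ if $-1\in D(M)$, and equals $D(N)$ otherwise.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Da} M. W. Davis, {\em Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. (2) {\bf 117} (1983), 293--324.

\bibitem{Ga1} A. A. Gaifullin, {\em Realisation of cycles by aspherical manifolds}, arXiv:0806.3580.

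\bibitem{Ga2} A. A. Gaifullin, {\em Universal realisators for homology classes}, Geom. Topol. {\bf 17} (2013), 1745--1772; arXiv:1201.4823.

\bibitem{Gr} M. Gromov, {\em Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 56} (1982), 5--99.

\bibitem{Ha} A. Hatcher, {\em Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{KL} D. Kotschick and C. L\"oh, {\em Fundamental classes not representable by products}, J. London Math. Soc. (2) {\bf 79} (2009), 545--561.

\bibitem{KLN} D. Kotschick, C. L\"oh and C. Neofytidis, {\em On stability of non-domination under taking products}, Proc. Amer. Math. Soc. {\bf 144} (2016), 2705--2710; arXiv:1507.01413.

\bibitem{Ne} C. Neofytidis, {\em Degrees of self-maps of products}, Int. Math. Res. Not. IMRN (2017), 6977--6989; arXiv:1512.03409.

\bibitem{Serre} J.-P. Serre, {\em Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. (2) {\bf 58} (1953), 258--294.

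\bibitem{Su} D. Sullivan, {\em Singularities in spaces}, Proceedings of Liverpool Singularities Symposium II, Lecture Notes in Math. {\bf 209}, Springer, 1971, 196--206.

\bibitem{Thom} R. Thom, {\em Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. {\bf 28} (1954), 17--86.

\bibitem{Vi} E. B. Vinberg, {\em Discrete linear groups generated by reflections}, Math. USSR Izv. {\bf 5} (1971), 1083--1119.

\end{thebibliography}

\end{document}
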